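# Greedy approximation of convex bodies by inscribed polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the polytopes obtained by repeatedly adding the point of a convex body $K\subset\mathbb R^d$ that increases the volume most. Although the volume of a convex hull is not submodular, we show that its logarithm satisfies a micro-macro inequality with constant $(1+o(1))\log d$, and that this constant is asymptotically sharp. As a result, for every $K$, the greedy polytope reaches the volume of the best inscribed $k$-vertex polytope, up to a factor $e^{-\varepsilon}$, within $O(k\log d\,\log(d/\varepsilon))$ steps from a largest inscribed simplex. It also inherits every polynomial rate of best approximation. We give a non-asymptotic error bound of optimal order in both the number of vertices and the dimension, and an asymptotic bound in terms of affine surface area that needs no smoothness. For smooth bodies, $e^2k$ greedy steps asymptotically beat the best $k$-vertex polytope, in every dimension.

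## 1 Introduction

Let $d\ge2$, set $m=d-1$, and let $K\subset\mathbb R^d$ be a convex body. We write $|\cdot|$ for volume, $\|\cdot\|$ for the Euclidean norm, $B$ for the unit ball and $h_K$ for the support function of $K$. The volume of the unit ball of $\mathbb R^m$ is $\omega_m$, and $\mathcal H^m$ is the $m$-dimensional Hausdorff measure. Best approximation by inscribed polytopes is measured by
$$\delta_k(K)=\min\{|K\setminus Q| : Q\subset K \text{ is a polytope with at most } k \text{ vertices}\},\qquad k\ge d+1 .$$
The generalized Gauss curvature $\kappa$ exists almost everywhere on $\partial K$, and the affine surface area
$$\operatorname{as}(K)=\int_{\partial K}\kappa^{\frac1{d+1}}\,d\mathcal H^m$$
is finite (see [21]). Two classical results govern the decay of $\delta_k(K)$.

**Theorem 1.1.** (a) *(Gruber [13]).* There is a constant $\operatorname{del}_m\in(0,\infty)$, depending only on the dimension, such that, if $\partial K$ is $C^2$ with positive curvature, then
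$$\lim_{k\to\infty}k^{\frac2m}\delta_k(K)=\tfrac12\operatorname{del}_m\operatorname{as}(K)^{\frac{d+1}m}.$$

(b) *(Macbeath [17]).* For every $K$ and $k$, one has $\delta_k(K)/|K|\le\delta_k(B)/|B|$.

The worst relative error is known to be of order $d\,k^{-2/m}$ for large $k$ (see [10, 11], and [12] for recent work in which the vertices need not lie in the body).

Finding a best polytope is a non-convex problem in $kd$ variables, and its solutions need not be nested as $k$ grows. It is simpler to add one point at a time. Write $P\vee y=\operatorname{conv}(P\cup\{y\})$. Starting from any $d$-dimensional polytope $P_0\subset K$, a *greedy sequence* is defined by
$$P_{n+1}=P_n\vee a_{n+1},\qquad a_{n+1}\in\operatorname*{argmax}_{y\in K}|P_n\vee y| ,\tag{1}$$
with ties broken arbitrarily. This is Archimedes' exhaustion by largest triangles, carried over to dimension $d$. The problem considered here is how well (1) performs compared with best approximation.

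Several related constructions have been analysed.

- Gruber [13] built nested sequences of optimal order for smooth bodies.
- Kamenev and his collaborators studied adaptive schemes driven by the Hausdorff distance (see [2, 16]).
- Planar chord and sandwich rules are treated in [7, 20].
- Gordon, Meyer and Reisner [10] construct a polytope of optimal worst-case order for a prescribed $k$. Reisner, Schütt and Werner [19] bound the cost of *removing* a well-chosen vertex.
- Schütt and Werner [22] determined the asymptotic error of random polytopes with vertices on a sufficiently regular boundary. Their optimal sampling density depends on the curvature.
- Clarkson [4] used set cover to find a polytope with nearly the minimal number of facets between two given polytopes.

To our knowledge, no rate has been proved for (1) when $d\ge3$, and no comparison with the best polytope of the given body is known. The classical greedy analysis [18] does not apply, because several points together can add more volume than the sum of what they add separately.

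Our starting point is the method of El Nmeir, Luschgy and Pagès [9] for greedy quantization. They observe that a greedy step gains at least as much as a point drawn from any auxiliary distribution $\nu$. They turn this average of local gains into a bound in terms of the global error (a *micro-macro inequality*), using Fubini's theorem and the reverse Hölder inequality, and then solve the resulting recursion.

We apply this method with two choices of $\nu$. The first is the uniform distribution on the vertices of a best polytope. It leads to the inequality
$$\log\frac{|\operatorname{conv}(P\cup S)|}{|P|}\le\Lambda_d\sum_{v\in S}\frac{|P\vee v|-|P|}{|P|},\qquad \Lambda_d\le\log d+\log\log d+O(1),$$
in which $\Lambda_d$ cannot be replaced by anything smaller than $1+\frac12+\dots+\frac1d$. This is a weak submodularity property in the spirit of [6], and it yields the comparison with best approximation for every convex body. The second choice is close to the normalized affine surface measure. For smooth bodies, it replaces the logarithmic loss in the number of vertices by an absolute constant.

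Section 2 contains the micro-macro inequality and its non-asymptotic consequences. Section 3 gives the asymptotic bounds. Section 4 shows that, for smooth bodies, the volume rule is also rate optimal for the Hausdorff distance. Section 5 treats other intrinsic volumes and lists what remains open.

## 2 Rate optimality: Non-asymptotic bounds for arbitrary bodies

Let $P$ be a $d$-dimensional polytope with facets $F$ and outer unit normals $u_F$. Up to a null set, $(P\vee y)\setminus P$ is the disjoint union of the pyramids with apex $y$ over the facets visible from $y$. Hence the gain at $y$ is
$$G_P(y):=|P\vee y|-|P|=\frac1d\sum_F\mathcal H^m(F)\big(\langle y,u_F\rangle-h_P(u_F)\big)_+ .\tag{2}$$
By (1), every probability distribution $\nu$ on $K$ satisfies
$$|P_{n+1}|-|P_n|\ge\int G_{P_n}\,d\nu .\tag{3}$$

For $0<\tau\le1$, put $b(\tau)=(d+1)(1-\tau)^d$, and define
$$\Lambda_d=\min\Big\{\frac{d\tau}{1-b(\tau)} : 0<\tau\le1,\ b(\tau)<1\Big\}.$$
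Taking $\tau=1$, then $d\tau=\log(2d+2)$, then $d\tau=\log((d+1)\log d)$ for large $d$, we get
$$\Lambda_d\le\min\{d,\,2\log(2d+2)\},\qquad \Lambda_d\le\log d+\log\log d+O(1).$$
Since $b(\frac1{d+1})>\frac{d+1}e>1$, every admissible $\tau$ exceeds $\frac1{d+1}$.

**Proposition 2.1 (Micro-macro inequality).** Let $P$ be a $d$-dimensional polytope, let $S\subset\mathbb R^d$ be finite and non-empty, and let $Q=\operatorname{conv}(P\cup S)$. Then
$$\log\frac{|Q|}{|P|}\le\Lambda_d\sum_{v\in S}\frac{G_P(v)}{|P|}.\tag{4}$$
Moreover, for every $k\ge\max\{\#S,d+1\}$,
$$\log\frac{|Q|}{|P|}\le\Lambda_d\,k\,\max_{v\in S}\log\frac{|P\vee v|}{|P|}.\tag{5}$$

*Proof.* Let $\tau$ attain the minimum defining $\Lambda_d$, and write $b=b(\tau)$. We cap the weight that each new point may receive:
$$Q^\tau=\Big\{\sum_{v\in S}\beta_vv+\Big(1-\sum_{v\in S}\beta_v\Big)p \;:\; p\in P,\ 0\le\beta_v\le\tau,\ \sum_{v\in S}\beta_v\le1\Big\}.$$
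This is a convex body with $P\subset Q^\tau\subset Q$. Similar sets appear as zonoid trimmed regions in [15] and as metronoids in [14].

**Step 1: Capping retains most of the added volume.** Add the points of $S$ to $P$ one at a time. Each addition attaches pyramids over facets of the current polytope. Triangulate each such facet without new vertices. This decomposes $Q\setminus P$, up to a null set, into $d$-simplices with disjoint interiors and with vertices in $P\cup S$.

A point of such a simplex belongs to $Q^\tau$ if all its barycentric coordinates are at most $\tau$. A given coordinate exceeds $\tau$ on a fraction $(1-\tau)^d$ of the simplex. Hence $|Q\setminus Q^\tau|\le b\,|Q\setminus P|$, and so
$$|Q^\tau|\ge b|P|+(1-b)|Q|\ge|P|^b|Q|^{1-b}.\tag{6}$$

**Step 2: Single insertions control the capped hull.** For every unit vector $u$,
$$h_{Q^\tau}(u)\le h_P(u)+\tau\sum_{v\in S}\big(\langle v,u\rangle-h_P(u)\big)_+ .$$
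Minkowski's first inequality [21] and (2) therefore give
$$|P|^{1-\frac1d}|Q^\tau|^{\frac1d}\le\frac1d\sum_F\mathcal H^m(F)\,h_{Q^\tau}(u_F)\le|P|+\tau\sum_{v\in S}G_P(v).\tag{7}$$
Combining (6) and (7),
$$\frac{1-b}{d}\log\frac{|Q|}{|P|}\le\log\Big(1+\tau\sum_{v\in S}\frac{G_P(v)}{|P|}\Big).$$
Since $\log(1+x)\le x$, this proves (4). For (5), let $g=\max_{v\in S}G_P(v)/|P|$. As $\tau k\ge1$, Bernoulli's inequality gives $1+\tau kg\le(1+g)^{\tau k}$. $\square$

The logarithmic growth of the constant cannot be avoided.

**Proposition 2.2.** If (4) holds for all $P$ and $S$ with a constant $\Lambda$ in place of $\Lambda_d$, then $\Lambda\ge H_d:=1+\frac12+\dots+\frac1d$.

*Proof.* Let $Q$ be a simplex with vertex set $S=\{v_0,\dots,v_d\}$ and barycentric coordinates $\beta_0,\dots,\beta_d$. For $0<s<1$, let
$$P=\{x\in Q:\beta_j\ge s\beta_l\text{ for all }j,l\}.$$
Then $\operatorname{conv}(P\cup S)=Q$.

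The vertex $v_i$ satisfies all the constraints with $l\ne i$, and hence so does every point of $P\vee v_i$. At a point of $(P\vee v_i)\setminus P$, the coordinate $\beta_i$ is therefore the unique largest one, and
$$s\cdot(\text{second largest coordinate})\le\min_j\beta_j<s\beta_i .$$
In particular, these $d+1$ sets are disjoint.

The coordinates of a uniform point of $Q$ are proportional to $d+1$ independent standard exponential variables. Their minimum is $Z/(d+1)$, where $Z$ is standard exponential. The excesses of the other $d$ variables over the minimum are independent standard exponentials, independent of $Z$. Let $Y\ge Y'$ be the two largest excesses, so that $\mathbb EY=H_d$ and $\mathbb E(Y-Y')=1$. With $s'=(d+1)s/(1-s)$,
$$\frac{|Q\setminus P|}{|Q|}=\mathbb P(Z<s'Y)=(1+o(1))\,s'H_d\qquad(s\to0),$$
whereas
$$\sum_i\frac{G_P(v_i)}{|Q|}\le\mathbb P(s'Y'\le Z<s'Y)\le s'.$$
Letting $s\to0$ in (4) gives the claim. $\square$

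To pass from increments to rates, we use the recursion lemma of [9].

**Lemma 2.3.** Let $c,p>0$, and let $x_n\ge0$ satisfy $x_{n+1}\le x_n-c\,x_n^{1+p}$ for $n\ge n_0$. Then $x_n\le\big(cp(n-n_0)\big)^{-1/p}$ for $n>n_0$.

*Proof.* As long as $x_{n+1}>0$, convexity of $x\mapsto x^{-p}$ gives
$$x_{n+1}^{-p}-x_n^{-p}\ge p\,x_n^{-p-1}(x_n-x_{n+1})\ge cp.$$
Sum these inequalities. $\square$

We measure the greedy and the optimal errors by
$$L_n=\log\frac{|K|}{|P_n|},\qquad L_k^*=\log\frac{|K|}{|K|-\delta_k(K)} .$$
Note that $|K\setminus P_n|/|K|\le L_n$, and that the two sides are equivalent when they tend to $0$.

**Theorem 2.4 (Comparison with best approximation).** Let $(P_n)$ be a greedy sequence in an arbitrary convex body $K$.

(a) For all $k\ge d+1$ and $n\ge j\ge0$,
$$L_n\le L_k^*+\exp\Big(-\frac{n-j}{\Lambda_dk}\Big)L_j .$$

(b) Let $A,\alpha>0$ and $k_0\ge d+1$, and assume that $L_k^*\le Ak^{-\alpha}$ for all $k\ge k_0$. Then
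$$\forall n>n_0,\qquad L_n\le(1+\alpha)^{1+\alpha}A\Big(\frac{2\Lambda_d}{n-n_0}\Big)^{\alpha},$$
where $n_0=\big\lceil(1+\frac1\alpha)\Lambda_dk_0\log^+(k_0^\alpha L_0/A)\big\rceil$.

*Proof.* (a) Let $S$ be the vertex set of a best polytope with at most $k$ vertices. Then
$$\log\frac{|\operatorname{conv}(P_n\cup S)|}{|P_n|}\ge L_n-L_k^*.$$
By (1) and (5),
$$L_{n+1}\le L_n-\frac{(L_n-L_k^*)_+}{\Lambda_dk}.\tag{8}$$
Thus $(L_n-L_k^*)_+$ is multiplied at each step by at most $1-\frac1{\Lambda_dk}$.

(b) While $L_n>(1+\alpha)Ak_0^{-\alpha}$, inequality (8) with $k=k_0$ gives
$$L_{n+1}\le\Big(1-\frac{\alpha}{(1+\alpha)\Lambda_dk_0}\Big)L_n .$$
Hence $L_n\le(1+\alpha)Ak_0^{-\alpha}$ for all $n\ge n_0$.

For such $n$, if $L_n>0$, put $t=((1+\alpha)A/L_n)^{1/\alpha}\ge k_0$ and $k=\lceil t\rceil\le2t$. Then $L_k^*\le L_n/(1+\alpha)$, and (8) yields
$$L_{n+1}\le L_n-\frac{\alpha}{2\Lambda_d(1+\alpha)^{1+1/\alpha}A^{1/\alpha}}\,L_n^{1+1/\alpha}.$$
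Apply Lemma 2.3 with $p=1/\alpha$. $\square$

**Remark 2.5.** (a) If $P_0$ is a simplex of maximal volume in $K$, then $K$ lies in a translate of $-dP_0$, so $L_0\le d\log d$. After $\lceil\Lambda_dk\log(d\log d/\varepsilon)\rceil$ steps, the greedy polytope therefore has at least $e^{-\varepsilon}$ times the volume of every $k$-vertex polytope in $K$.

(b) By (2), $G_P$ is convex. If $K=\operatorname{conv}X$ for a finite set $X$, the points in (1) can thus be chosen in $X$. Theorem 2.4 is then a bicriteria guarantee for selecting $k$ points of $X$ with the largest convex hull.

(c) The greedy rule does not use $k$, $A$ or $\alpha$. A single sequence satisfies all the bounds simultaneously.

We now obtain the analogue of the Pierce type bound of [9].

**Theorem 2.6.** There is an absolute constant $C$ such that, for every convex body $K\subset\mathbb R^d$ and every greedy sequence started from a simplex of maximal volume,
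$$\forall n\ge1,\qquad|K\setminus P_n|\le C\,d\,|K|\,n^{-\frac2{d-1}}.$$
For an arbitrary $P_0$, one still has $|K\setminus P_n|=O(n^{-2/(d-1)})$.

*Proof.* Let $k\ge12^m$ and $\theta=12k^{-1/m}\le1$. Take a maximal $\theta$-separated subset of $\partial B$. The balls of radius $\theta/2$ around its points have disjoint interiors and lie in the shell with radii $1\pm\theta/2$. The subset therefore has at most
$$2d(1+2/\theta)^m\le(12/\theta)^m=k$$
points. By maximality, its convex hull contains $(1-\theta^2/2)B$. Theorem 1.1(b) now gives, for every $K$,
$$L_k^*\le-d\log(1-\theta^2/2)\le144\,d\,k^{-2/m}.$$

Apply Theorem 2.4(b) with $\alpha=2/m$, $A=144d$ and $k_0=12^m$. This proves the last assertion.

If $P_0$ is a largest simplex, then $k_0^\alpha L_0/A\le\log d$, so $n_0\le C_1^m$ for an absolute constant $C_1$. For $n\ge\max\{2n_0,1\}$,
$$L_n\le27\cdot144\,d\,(4\Lambda_d/n)^{2/m},\qquad (4\Lambda_d)^{2/m}\le(4d)^{2/m}\le64.$$
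For $n<2n_0$, one has $n^{2/m}\le4C_1^2$, and the claim follows from $|K\setminus P_n|\le|K|$. $\square$

By the lower bound for the ball in [11], neither the exponent nor the factor $d$ can be improved, even for best approximation.

## 3 Rate optimality: Asymptotic bounds and affine surface area

We now choose $\nu$ according to the curvature of $K$. Since $\nu$ appears only in the proof, the algorithm needs no information about $\kappa$. Set
$$\gamma_d=\Big(\frac{d(d+1)}{m\,\omega_m}\Big)^{\frac2m},\qquad \lambda_d=\frac{d\,m}{(d+1)(d+2)}\Big(\frac d{\omega_m}\Big)^{\frac2m}.$$

**Theorem 3.1.** Every greedy sequence in every convex body $K$ satisfies
$$\limsup_{n\to\infty}n^{\frac2m}|K\setminus P_n|\le\tfrac12\gamma_d\operatorname{as}(K)^{\frac{d+1}m}.$$

*Proof.* Write $\Delta_n=|K\setminus P_n|$ and $p=m/2$. After a translation, $rB\subset P_0$ and $K\subset(R-1)B$ for some $r,R>0$.

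For $x\in\partial K$, choose measurably a facet $F$ of $P_n$ met by the ray $\mathbb R_+x$, and put
$$\xi_n(x)=\frac{u_F}{h_{P_n}(u_F)},\qquad t_n(x)=\langle x,\xi_n(x)\rangle-1\ge0 .$$
Then $\|\xi_n(x)\|\le1/r$ and $x/(1+t_n(x))\in\partial P_n$. Let $\varepsilon_n=\sup t_n$, so that $K\subset(1+\varepsilon_n)P_n$. By Theorem 2.6 the polytopes $P_n$ increase to $K$, and hence $\varepsilon_n\downarrow0$.

Let $N(x)$ be the outer unit normal, let $q(x)=\langle x,N(x)\rangle$, and let $\mu=\frac1d\,q\,\mathcal H^m$ be the cone measure on $\partial K$.

Fix $\eta\in(0,1)$. We use the auxiliary distribution
$$\nu=(1-\eta)f\,\mathcal H^m+\eta\,\nu_0,\qquad f=\frac{\kappa^{1/(d+1)}+\eta}{\operatorname{as}(K)+\eta\,\mathcal H^m(\partial K)} .$$
Here $\nu_0$ is the image of the uniform distribution on $R\,\partial B$ under the nearest-point projection $\pi$ onto $K$. This device comes from Dudley [8] and Bronshtein and Ivanov [1]. It provides a uniform bound near the singular points of $\partial K$.

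**Step 1: Fubini and Hölder.** Polar integration gives
$$\Delta_n=\int\big(1-(1+t_n)^{-d}\big)\,d\mu\le d\int t_n\,d\mu .$$
It also turns (2) into
$$G_{P_n}(y)=\int\big(\langle y,\xi_n(x)\rangle-1\big)_+(1+t_n(x))^{-d}\,d\mu(x).$$
Define
$$\psi_n(x)=\int\big(\langle y,\xi_n(x)\rangle-1\big)_+d\nu(y),\qquad w_n=\mathbf 1_{\{t_n>0\}}\Big(\frac{t_n^{1+p}}{\psi_n}\Big)^{1/p},\qquad I_n=\int w_n\,d\mu .$$
Step 2 will show that $w_n$ is bounded. By (3), Fubini's theorem and Hölder's inequality,
$$\Delta_n-\Delta_{n+1}\ge(1+\varepsilon_n)^{-d}\int\psi_n\,d\mu,\qquad \Big(\frac{\Delta_n}d\Big)^{1+p}\le I_n^{\,p}\int\psi_n\,d\mu .\tag{9}$$

**Step 2: A uniform bound on $w_n$.** Let $t=t_n(x)>0$, $\xi=\xi_n(x)$ and $u=\xi/\|\xi\|$. Let $y_0$ maximize $\langle\cdot,u\rangle$ on $K$, so that $\langle y_0,\xi\rangle\ge1+t$. The point $z_0=y_0+s_0u$ lies on $R\,\partial B$ for some $s_0\ge1$, and $\pi(z_0)=y_0$.

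Let $\|z-z_0\|\le\theta$ and $y=\pi(z)$. Then $\|y-y_0\|\le\theta$ and $\langle z-y,y_0-y\rangle\le0$. Therefore
$$s_0\langle u,y_0-y\rangle=\langle z_0-z,y_0-y\rangle+\langle z-y,y_0-y\rangle-\|y_0-y\|^2\le\theta^2 .$$
With $\theta^2=rt/2$, this gives $\langle y,\xi\rangle\ge1+t/2$. Since $t\le\varepsilon_0$, these points $z$ form a cap of $R\,\partial B$ of normalized measure at least $c\,t^{p}$, where $c>0$ does not depend on $n$ or $x$. Hence $\psi_n(x)\ge\frac12\eta c\,t^{1+p}$, and $w_n$ is bounded uniformly in $n$ and $x$.

**Step 3: The pointwise limit.** By Alexandrov's theorem and Lebesgue's differentiation theorem, almost every $x\in\partial K$ is a Lebesgue point of $f$ near which $\partial K$ is parametrized by
$$y(z)=x+z-g(z)N,\qquad z\in N^\perp,\qquad g(z)=\tfrac12\langle Mz,z\rangle+o(\|z\|^2),$$
with $M$ positive semidefinite and $\det M=\kappa(x)$. Fix such a point $x$.

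Every limit point $\xi$ of $\xi_n(x)$ satisfies $h_K(\xi)\le1=\langle x,\xi\rangle$. The normal at $x$ is unique, so $\xi_n(x)\to N/q$.

Let $\tilde f(z)=\min\{f(y(z)),f(y(-z))\}$. This function is even, and
$$\int_{\|z\|\le s}|\tilde f(z)-f(x)|\,dz=o(s^m).$$
Write $t=t_n(x)$ and $\xi=\xi_n(x)$. Then
$$\langle y(z),\xi\rangle-1=t+\langle z,\xi\rangle-g(z)\langle N,\xi\rangle .$$
Averaging over $z$ and $-z$ removes the linear term, by convexity of the positive part. Also, $\mathcal H^m$ on the graph dominates $dz$. For fixed $T$ and large $n$, we thus have
$$\psi_n(x)\ge(1-\eta)\int_{\|z\|\le T\sqrt t}\Big(t-\frac{g(z)+g(-z)}2\langle N,\xi\rangle\Big)_+\tilde f(z)\,dz .$$
Substitute $z=\sqrt t\,\zeta$, let $n\to\infty$ along the indices with $t_n(x)>0$, and then let $T\to\infty$. This gives
$$\liminf_n\frac{\psi_n(x)}{t_n(x)^{1+p}}\ge(1-\eta)f(x)\int_{N^\perp}\Big(1-\frac{\langle M\zeta,\zeta\rangle}{2q}\Big)_+d\zeta=(1-\eta)f(x)\,\frac{2\omega_m}{d+1}\,\frac{(2q)^{p}}{\sqrt{\kappa(x)}},$$
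where the right-hand side is $+\infty$ if $\kappa(x)=0$.

**Step 4: Conclusion.** By Steps 2 and 3 and the reverse Fatou lemma,
$$\limsup_nI_n\le I:=\frac1{2d}\Big(\frac{d+1}{2(1-\eta)\omega_m}\Big)^{\frac2m}\int_{\partial K}f^{-\frac2m}\kappa^{\frac1m}\,d\mathcal H^m .$$
For any $I'>I$, (9) gives $\Delta_n-\Delta_{n+1}\ge d^{-1-p}(I')^{-p}\Delta_n^{1+p}$ for all large $n$. Lemma 2.3 then yields
$$\limsup_nn^{2/m}\Delta_n\le(2d/m)^{2/m}\,d\,I .$$
Finally,
$$\int_{\partial K} f^{-2/m}\kappa^{1/m}\,d\mathcal H^m\le\big(\operatorname{as}(K)+\eta\,\mathcal H^m(\partial K)\big)^{2/m}\operatorname{as}(K).$$
Letting $\eta\to0$ completes the proof. $\square$

To compare this with Theorem 1.1(a), we need a lower bound on $\operatorname{del}_m$. A bound of the same order is due to Chen [3], who related $\operatorname{del}_m$ to the covering bound of Coxeter, Few and Rogers [5]. We give a short proof of the explicit form that we use. Like [5], it counts contributions simplex by simplex.

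**Proposition 3.2.** One has $\operatorname{del}_m\ge\lambda_d$.

*Proof.* Let $Q$ be a best polytope with at most $k$ vertices in $B$, and let $k\to\infty$. Then $Q\supset(1-\varepsilon)B$ with $\varepsilon\to0$, and we may take the vertices of $Q$ on $\partial B$. Put $a=\mathcal H^m(\partial B)=\operatorname{as}(B)$, and let $Y$ be the mean of $1-\|x\|^2$ over $\partial Q$.

The radial projection $x\mapsto u=x/\|x\|$ from $\partial Q$ to $\partial B$ has Jacobian $1+o(1)$, uniformly. Hence
$$\mathcal H^m(\partial Q)\to a,\qquad\delta_k(B)=(1+o(1))\,\frac{aY}2 .\tag{10}$$

Triangulate $\partial Q$ without new vertices. Let $x=\sum_i\beta_iv_i$ lie in a simplex with vertices $v_1,\dots,v_d$. Then
$$1-\|x\|^2=\sum_{i<j}\beta_i\beta_j\|v_i-v_j\|^2,\qquad \|x-v_i\|^2=\sum_j\beta_j\|v_j-v_i\|^2-(1-\|x\|^2).$$
On the simplex, $\beta_i$ has mean $\frac1d$, and $\beta_i\beta_j$ has mean $\frac1{d(d+1)}$ for $i\neq j$. It follows that the mean of $\sum_i\|x-v_i\|^2$ is $d+2$ times the mean of $1-\|x\|^2$.

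Since $\|x-v_i\|^2\ge2\|x\|(1-\langle u,v_i\rangle)$, we have for every $s>0$
$$\sum_{v\text{ vertex of }Q}\big(\langle u,v\rangle-1+s\big)_+\ge ds-\frac{\sum_i\|x-v_i\|^2}{2(1-\varepsilon)} .$$
Integrate over $\partial Q$, with
$$2s=\frac{(d+1)(d+2)}{d\,m}\cdot\frac Y{1-\varepsilon}\longrightarrow0 .$$
Each vertex contributes $(1+o(1))\frac{2\omega_m}{d+1}\,s\,(2s)^{m/2}$ to the left-hand side. The right-hand side integrates to $\frac{2ds}{d+1}\mathcal H^m(\partial Q)$. Therefore
$$k\,\omega_m(2s)^{m/2}\ge(1-o(1))\,d\,a .$$
Together with (10), this gives $\liminf_k k^{2/m}\delta_k(B)\ge\frac12\lambda_d\,a^{(d+1)/m}$. Apply Theorem 1.1(a) to $B$. $\square$

**Corollary 3.3.** Assume that $\partial K$ is $C^2$ with positive curvature. Then, in every dimension, every greedy sequence satisfies
$$\limsup_{k\to\infty}\frac{|K\setminus P_k|}{\delta_k(K)}<e^{\frac4{d-1}},\qquad \limsup_{k\to\infty}\frac{|K\setminus P_{\lfloor e^2k\rfloor}|}{\delta_k(K)}<1 .$$

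*Proof.* By Theorems 1.1(a) and 3.1 and Proposition 3.2, it suffices to show that
$$\Big(\frac{\gamma_d}{\lambda_d}\Big)^{\frac m2}=\Big(1+\frac2m\Big)^{1+\frac m2}\Big(1+\frac2{m+1}\Big)^{\frac m2}<e^2 .$$
For $m=1$ and $m=2$, the left-hand side equals $\sqrt{54}$ and $20/3$ respectively. For $m\ge3$, the inequality $\log(1+x)\le x/\sqrt{1+x}$ bounds its logarithm by
$$\sqrt{1+\frac2m}+\frac m{\sqrt{(m+1)(m+3)}}<2+\frac1m-\frac3{2m+3}\le2 .\qquad\square$$

**Remark 3.4.** For sufficiently regular bodies, random points drawn from the affine surface measure achieve in expectation a constant somewhat smaller than $\gamma_d$ (see [22]). Theorem 3.1 holds for every greedy sequence and every convex body. In particular, $|K\setminus P_n|=o(n^{-2/m})$ whenever $\operatorname{as}(K)=0$.

## 4 Distortion mismatch

In quantization, distortion mismatch asks whether a sequence designed for one error criterion keeps the optimal rate for a stronger one. Here we consider the Hausdorff distance $d_H$. The summation argument is the one used in [9, Section 3].

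**Theorem 4.1.** Assume that, for some $r>0$, every point of $\partial K$ lies on a ball of radius $r$ contained in $K$. Then every greedy sequence satisfies
$$d_H(K,P_n)=O\big(n^{-\frac2{d-1}}\big).$$

*Proof.* Let $\rho_n=d_H(K,P_n)$, which decreases to $0$, and take $n$ so large that $\rho=\rho_n\le r/3$. Choose a unit vector $u$ with $h_K(u)-h_{P_n}(u)=\rho$, and a point $y\in K$ with $\langle y,u\rangle=h_K(u)$.

The ball with centre $y-ru$ and radius $r$ lies in $K$. Since $h_{P_n}\ge h_K-\rho$, the concentric ball of radius $r-\rho$ lies in $P_n$. Its section by the hyperplane $\{\langle x-y,u\rangle=-2\rho\}$ has squared radius $2r\rho-3\rho^2\ge r\rho$.

Consider the cone with apex $y$ over this section. Its part in $\{\langle x-y,u\rangle>-\rho\}$ is disjoint from $P_n$. Hence
$$|P_{n+1}|-|P_n|\ge G_{P_n}(y)\ge\frac{\omega_m}d\Big(\frac r4\Big)^{\frac m2}\rho_n^{\frac{d+1}2}.$$
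Summing over the steps from $\lceil n/2\rceil$ to $n-1$ and using Theorem 2.6, we get
$$\lfloor n/2\rfloor\,\rho_n^{(d+1)/2}=O\big(|K\setminus P_{\lceil n/2\rceil}|\big)=O(n^{-2/m}),$$
which is the claim. $\square$

If $\partial K$ is $C^2$ with positive curvature, this order is optimal. This follows from Theorem 1.1(a) and the bound $|K\setminus P|\le\mathcal H^m(\partial K)\,d_H(K,P)$.

## 5 Further properties and remarks

### 5.1 Other intrinsic volumes

Let $V_j$ denote the $j$-th intrinsic volume, so that $2V_{d-1}$ is the surface area.

**Proposition 5.1.** Let $2\le j\le d$. Proposition 2.1 and Theorem 2.4 remain true when volume is replaced by $V_j$, in the greedy rule as well as in the errors, and $\Lambda_d$ is replaced by $\Lambda_j$.

*Proof.* Let $\tau$ be optimal for $\Lambda_j$, and let $b=(j+1)(1-\tau)^j$. The construction of $Q^\tau$ commutes with orthogonal projection onto a $j$-dimensional subspace $E$. Apply the first inequality of (6) and the second inequality of (7) in $E$, and average over $E$ by Kubota's formula [21]. This gives
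$$V_j(Q^\tau)\ge bV_j(P)+(1-b)V_j(Q),\qquad W\le V_j(P)+\tau\sum_{v\in S}\big(V_j(P\vee v)-V_j(P)\big).$$
Here $W$ is the mixed volume $V(P[j-1],Q^\tau,B[d-j])$, normalized so that replacing $Q^\tau$ by $P$ gives $V_j(P)$. By the Alexandrov–Fenchel inequality,
$$W\ge V_j(P)^{1-1/j}\,V_j(Q^\tau)^{1/j}.$$
The rest of both proofs is unchanged. $\square$

For fixed $j$, the loss in the number of vertices is therefore independent of the ambient dimension.

### 5.2 Remaining questions

Propositions 2.1 and 2.2 place the best constant in (4) between $H_d$ and $\log d+\log\log d+O(1)$. We do not know whether it equals $H_d$.

Proposition 2.2 concerns the inequality only. It does not show that the greedy algorithm itself loses a factor $\log d$ on some body, and Corollary 3.3 rules out such a loss asymptotically for $C^2$ bodies of positive curvature. We also do not know whether the dependence on $\varepsilon$ in Remark 2.5(a) is necessary, and we do not claim that the constant $e^2$ is optimal.
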